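\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Wilmshurst's theorem for transcendental harmonic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bound on the valence of harmonic polynomials is a local fact which does not require polynomials. Let $f$ and $g$ be holomorphic in the unit disc, $n$-valent and $m$-valent respectively, with $m\le n$ and $|f(0)|\ge\sup|g|$. Then for every $r<3-2\sqrt2$ the field $f+\ol g$ has at most $C_r\,nm$ zeros in $|z|\le r$. It follows that the transcendental B\'ezout estimate, which is false for general entire harmonic maps, holds as soon as one of the two parts outgrows the other. Neither the order $nm$ nor the radius $3-2\sqrt2$ can be improved.
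\end{abstract}

\maketitle

\section{Introduction}

A harmonic vector field on a simply connected plane domain has the form
$$F(z)=f(z)+\ol{g(z)}$$
with $f$ and $g$ holomorphic. We are interested in the number $N_F$ of its zeros. For polynomials, B\'ezout's theorem gives a bound provided the zeros are isolated, and Wilmshurst \cite{W} found that they are isolated whenever one part dominates the other.

\begin{thm}[Wilmshurst]
If $f$ and $g$ are polynomials of degrees $n>m$, then $N_F\le n^2$.
\end{thm}

Wilmshurst conjectured the sharper bound $3n-2+m(m-1)$. Khavinson and \'Swi\c{a}tek \cite{KS} proved it for $m=1$. Lee, Lerario and Lundberg \cite{LLL} disproved it in general, and proposed another bound of order $nm$. That order of growth was recently established by Lundberg, Rosen and Zhang. The harmonic case of their result \cite[Theorem 1.1]{LRZ} reads as follows.

\begin{thm}[Lundberg, Rosen, Zhang]\label{thm:LRZ}
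If $f$ and $g$ are polynomials of degrees $n>m\ge1$, then $N_F\le(4m+1)n-5m$.
\end{thm}

Both proofs rest on counting all intersections of two compact algebraic curves. This leaves open whether the phenomenon belongs to harmonic fields or only to polynomials.

\smallskip
\noindent{\bf Question:} Is the number of zeros of an arbitrary harmonic field $f+\ol g$ controlled by the valences, or by the growth, of $f$ and $g$?

\smallskip
\noindent{\bf Example 1:} If $g=0$, then Jensen's formula bounds the number of zeros in $|z|\le R$ by a multiple of $\log M(2R,f)$ for large $R$. Here $M(R,f)=\max_{|z|=R}|f(z)|$.

\smallskip
\noindent{\bf Example 2:} Let $S$ be a polynomial with many zeros in a short real interval around $0$. The field $z+\tau S(z)-\ol z$ vanishes at all of them, although for small $\tau$ both of its parts are univalent in the unit disc.

\smallskip
The difficulty in Example 2 persists in the whole plane. Cornalba and Shiffman \cite{CS} showed that the number of isolated zeros of an entire map $\CC^2\to\CC^2$ admits no bound in terms of its growth, which answered the \emph{transcendental B\'ezout problem} in the negative. Stojisavljevi\'c \cite{St} showed the same for harmonic maps of the plane. The general positive results count zeros coarsely, or perturb the map, or assume a lower bound on the Jacobian; see \cite{BPPSS,St} and the references there. True counts are known for particular transcendental equations that can be treated by holomorphic dynamics, some of which come from gravitational lensing \cite{KL,BE,BE2}. We know of no earlier bound for the equation $f(z)=\ol z$ with a general entire function $f$.

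We show that the answer to the Question is yes under a local form of Wilmshurst's hypothesis $n>m$. Suppose that $f$ and $g$ have valences $n\ge m$ in the unit disc, and that the single value $|f(0)|$ is at least $\sup|g|$. Then
\begin{equation}\label{eq:intro}
\#\{z:\ |z|\le r,\ F(z)=0\}\le C_r\,nm\qquad\text{for }r<3-2\sqrt2 .
\end{equation}
No genericity is assumed, and the isolation of the zeros is part of the conclusion. For entire functions with $f$ growing faster than $g$, it follows that the number of zeros in $|z|\le R$ is
$$O\big(\log M(30R,f)\cdot\log M(30R,g)\big).$$
The precise statements are in Section \ref{sec:main}.

One cannot prove \eqref{eq:intro} just by applying Theorem \ref{thm:LRZ} to Taylor polynomials. As in Example 2, the zeros may be produced by oscillations far smaller than the error of any approximation of degree $O(n)$. After complexification, such zeros lie in regions where two curves nearly coincide. In Section \ref{sec:clusters} we show that, for a polynomial model, these regions hold only $O(nm)$ surplus intersection points, real or not. Here we borrow from \cite{LRZ} the idea of applying the Thom conjecture after reversing an orientation, and add a surgery which trades a whole cluster of intersections for a single handle. In Section \ref{sec:proof} we return from the model to $F$ by a Jensen formula on one of the curves. Its weight is built from harmonic measure, and this is where the number $3-2\sqrt2$ appears. Section \ref{sec:examples} shows that the results are sharp. The polynomial models are constructed in the appendix.

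Theorem \ref{thm:LRZ} is an ingredient of our proof, and we make no attempt to find good constants. The higher dimensional questions of \cite{LLL} are not treated here. We also leave open a case that matters for lensing by infinitely many point masses.

\smallskip
\noindent{\bf Problem:} Find the analogue of \eqref{eq:intro} for meromorphic $f$.

\section{A local version of Wilmshurst's theorem}\label{sec:main}

Write $D_r=\{|z|<r\}$, $\DD=D_1$, and
$$r_0=3-2\sqrt2=\tan^2\frac\pi8>\frac16 .$$
A holomorphic function is \emph{$n$-valent} if it takes no value more than $n$ times, counting multiplicity. In particular it is not constant. We put $f^*(z)=\ol{f(\ol z)}$.

\begin{thm}\label{thm:main}
For every $r<r_0$ there is a constant $C_r$ with the following property. Let $1\le m\le n$, and let $f$ and $g$ be holomorphic in $\DD$, with $f$ $n$-valent and $g$ $m$-valent. If
\begin{equation}\label{eq:dom}
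|f(0)|\ge\sup_{\DD}|g|,
\end{equation}
then $F=f+\ol g$ has at most $C_r\,nm$ zeros in $|z|\le r$.
\end{thm}

\begin{remark}\label{rem:poly}
If $p$ and $q$ are polynomials with $\deg p>\deg q\ge1$, then $p(R+12Rz)$ and $q(R+12Rz)$ satisfy \eqref{eq:dom} for all large $R$. The disc $|z|\le1/6$ corresponds to a disc containing $D_R$. Thus Theorem \ref{thm:LRZ} is, up to the constant, the polynomial case of Theorem \ref{thm:main}.
\end{remark}

\begin{cor}[Valence]\label{cor:val}
Let $f$ be $n$-valent and $g$ be $m$-valent in $\DD$, with $m\le n$. If $\diam f(\ol{D}_{1/12})\ge2\sup_\DD|g|$, then $f+\ol g$ takes no value more than $Cnm$ times in $\ol D_{1/12}$, where $C$ is an absolute constant.
\end{cor}

\begin{cor}[A transcendental B\'ezout theorem]\label{cor:entire}
There is an absolute constant $C$ with the following property. Let $f$ and $g$ be nonconstant entire functions, and let $N_F(R)$ be the number of zeros of $F=f+\ol g$ in $|z|\le R$. Then
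\begin{equation}\label{eq:entire}
N_F(R)\le C\,\log M(30R,f)\,\log M(30R,g)
\end{equation}
for every sufficiently large $R$ such that $M(R,f)\ge M(30R,g)$. If $f$ is transcendental and $g$ is a polynomial of degree $m$, then for all large $R$
\begin{equation}\label{eq:entire2}
N_F(R)\le C\,m\,\log M(30R,f).
\end{equation}
\end{cor}

\begin{remark}
If $g$ has smaller order than $f$, then \eqref{eq:entire} applies to arbitrarily large $R$, so the zeros of $F$ are isolated. If the order of $g$ is smaller than the lower order of $f$, then it applies to all large $R$. In that case the exponent of convergence of the zeros is at most the sum of the two orders.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:val}]
Given $w\in\CC$, there is $a\in\ol D_{1/12}$ with $|f(a)-w|\ge\sup|g|$. An automorphism of $\DD$ taking $a$ to $0$ maps $\ol D_{1/12}$ into $D_{1/6}$. Apply Theorem \ref{thm:main} to $f-w$ and $g$ in the new coordinate.
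\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entire}]
Let $d=\frac12\diam f(\ol\DD)$. For $w\in f(D_{13R})$ choose $z_0\in\ol\DD$ with $|f(z_0)-w|\ge d$. By Jensen's formula in the disc $|z-z_0|<29R$, the function $f-w$ has at most $\log_2(2M(30R,f)/d)$ zeros in $D_{13R}$. So for large $R$ the function $f$ is $n$-valent in $D_{13R}$ with $n=\lfloor2\log M(30R,f)\rfloor$. Likewise $g$ is $m$-valent there with $m=\lfloor2\log M(30R,g)\rfloor\le n$.

Choose $a$ with $|a|=R$ and $|f(a)|=M(R,f)$. Theorem \ref{thm:main}, applied to $f(a+12Rz)$ and $g(a+12Rz)$ with $r=1/6$, gives \eqref{eq:entire}. If $f$ is transcendental and $g$ is a polynomial, the condition on $R$ holds for all large $R$, and we may take $m=\deg g$. This gives \eqref{eq:entire2}.
\end{proof}

\section{Clusters of intersections of two curves}\label{sec:clusters}

In this section $n>m\ge1$, and $P,Q\in\CC[x,y]$ are polynomials with finitely many common zeros. The degrees of $P$ in $x$ and $y$ are at most $n$ and $m$, and those of $Q$ are at most $m$ and $n$. Put $\Gamma=\{P=0\}$ and $\Gamma'=\{Q=0\}$. Norms and areas in $\CC^2$ are Euclidean.

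Let $\Lambda\ge1$, and let $A:\CC^2\to[1,\infty)$ be a function such that $\log A$ is $\Lambda$-Lipschitz and
\begin{equation}\label{eq:A}
\Lambda|dP|,\ \ \Lambda|dQ|,\ \ \|d^2P\|,\ \ \|d^2Q\|\ \le\ A .
\end{equation}
For a small absolute constant $\eta>0$, define
$$\alpha=\min(|dP|,|dQ|),\qquad V=\Big\{\sqrt{|P|^2+|Q|^2}<\eta^3\alpha^2/A\Big\}.$$
Near a point of $V$, the two curves are much closer to each other than the scale on which they bend.

\begin{thm}\label{thm:clusters}
Let $k_1,k_2,\dots$ be the numbers of common zeros of $P$ and $Q$, counted with multiplicity, in those components of $V$ that contain one. Then
\begin{equation}\label{eq:excess}
\sum_j(k_j-1)\le4m(n-1).
\end{equation}
Moreover, if $V'$ is the union of the components of $V$ of diameter greater than $1/\Lambda$, then
\begin{equation}\label{eq:area}
\operatorname{area}\big(\Gamma\cap V'\cap\{|x|,|y|\le2\}\big)\le44\pi m .
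\end{equation}
\end{thm}

\begin{remark}
For $m=1$, think of the curves $y=R_1(x)$ and $x=R_2(y)$ with $R_1,R_2$ rational of degree $n$. Their intersections are the fixed points of $R_2\circ R_1$, a map with at most $4(n-1)$ critical values. So \eqref{eq:excess} is a counterpart of Fatou's bound on the number of parabolic petals, and it remains available when there is no map to iterate.
\end{remark}

We use the generalized Thom conjecture, proved by Morgan, Szab\'o and Taubes \cite{MST} after the case of $\PP^2$ was settled by Kronheimer and Mrowka \cite{KM}. It states that a smooth connected complex curve of nonnegative self-intersection in a compact K\"ahler surface has the least genus among all smoothly embedded closed connected oriented surfaces in its homology class. In particular, such a surface in $\PP^1\times\PP^1$ in the class of bidegree $(k,k)$, $k\ge1$, has genus at least $(k-1)^2$.

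\begin{proof}[Proof of Theorem \ref{thm:clusters}]
Where $\alpha>0$, put
$$\rho=\frac{\eta\alpha}{A}\le\frac\eta\Lambda,\qquad
\theta=\frac{|P_xQ_y-P_yQ_x|}{|dP|\,|dQ|},\qquad
\nu=\frac{(\ol{P_x},\ol{P_y})}{|dP|}.$$
Thus $V=\{|(P,Q)|<\eta^2\alpha\rho\}$, the number $\theta$ is the sine of the angle between the level curves of $P$ and $Q$, and $\nu$ is a unit normal to the level curve of $P$. Let $B_w$ be the closed ball with center $w$ and radius $\rho(w)$. On $B_w$ the function $A$ differs from $A(w)$ by a factor at most $e^\eta$. Hence
\begin{equation}\label{eq:flat}
|dP-dP(w)|,\ |dQ-dQ(w)|\le2\eta\,\alpha(w)\qquad\text{on }B_w .
\end{equation}
So on $B_w$ the functions $\alpha$ and $\rho$ are within a factor $2$ of their values at $w$, and $|\theta-\theta(w)|\le8\eta$.

\smallskip
\noindent{\bf Transversal components.} Suppose that $w\in V$ and $\theta(w)\ge\sqrt\eta$. Let $T=(P/|dP(w)|,\,Q/|dQ(w)|)$. The least singular value of $dT(w)$ is at least $\theta(w)/\sqrt2$. By \eqref{eq:flat},
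$$|T(w')-T(w'')|\ge\tfrac12\sqrt\eta\,|w'-w''|\qquad(w',w''\in B_w).$$
Therefore $|T|\ge(\frac12\sqrt\eta-\eta^2)\rho(w)$ on $\partial B_w$, whereas $|T|<4\eta^2\rho(w)$ on $V\cap B_w$. So $V$ does not meet $\partial B_w$. The component of $V$ containing $w$ has diameter less than $1/\Lambda$, and it contains at most one common zero, which is simple.

Such components contribute to neither \eqref{eq:excess} nor \eqref{eq:area}. On every other component we have $\theta<\sqrt\eta$ throughout, and we call these components \emph{tangential}.

\smallskip
\noindent{\bf A tube around $\Gamma$.} Let $w\in\Gamma$ with $\alpha(w)>0$, and let $|\zeta|\le\rho(w)/2$. We claim that $w$ is the unique point of $\Gamma$ nearest to $w+\zeta\nu(w)$. Points of $\Gamma$ outside $B_w$ are clearly farther away. If $w'\in\Gamma\cap B_w$, then by Taylor's formula the component of $w'-w$ along $\nu(w)$ is at most $\eta|w'-w|^2/\rho(w)$ in modulus. Hence
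$$|w+\zeta\nu(w)-w'|^2\ge|\zeta|^2+(1-\eta)|w'-w|^2,$$
which proves the claim. Thus the map $(w,\zeta)\mapsto w+\zeta\nu(w)$ is injective for $|\zeta|\le\rho(w)/2$. It is also a local diffeomorphism, since $|d\nu|\le\eta/\rho$. We use $(w,\zeta)$ as coordinates on its image. In these coordinates $\Gamma$ is the set $\zeta=0$.

Consider the open subset
$$\Omega=\{w\in\Gamma:\ \alpha>0,\ \ |Q|<\eta\rho\,|dQ|,\ \ \theta<2\sqrt\eta\}$$
of $\Gamma$. For $w\in\Omega$ we have $|dQ(\nu)|=\sqrt{1-\theta^2}\,|dQ|$ at $w$. By \eqref{eq:flat} and Rouch\'e's theorem, $\zeta\mapsto Q(w+\zeta\nu(w))$ has exactly one zero $\sigma(w)$ in $|\zeta|\le\rho(w)/2$. This zero is simple, and $|\sigma|\le2\eta\rho$. So in the tube over $\Omega$, the curve $\Gamma'$ is the graph of the smooth function $\sigma$. The map $\Sigma(w)=w+\sigma(w)\nu(w)$ from $\Omega$ to $\Gamma'$ is injective. Differentiating $Q\circ\Sigma=0$ and using $\theta<2\sqrt\eta$, we get $|d\sigma|=O(\sqrt\eta)$, and so
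\begin{equation}\label{eq:Sigma}
d\Sigma(v)=v+O(\sqrt\eta\,|v|)\qquad(v\in T_w\Gamma).
\end{equation}
In particular $\Sigma$ preserves the complex orientations.

Now let $w$ lie in a tangential component of $V$. Rouch\'e's theorem on the line $w+\CC\nu(w)$ gives a point of $\Gamma$ within $2\eta^2\rho(w)$ of $w$. Let $\pi(w)$ be a point of $\Gamma$ nearest to $w$. Then $w$ lies in the normal disc at $\pi(w)$, so $\pi(w)$ is unique and hence depends continuously on $w$. By \eqref{eq:flat}, $\pi(w)\in\Omega$. Since $\pi$ fixes the points of $\Gamma$, we conclude that \emph{the part of $\Gamma$ in a tangential component of $V$ lies in a single component of $\Omega$.}

\smallskip
\noindent{\bf The area.} It suffices to estimate the area of $\Omega\cap\{|x|,|y|\le2\}$. Almost every value of $x$ is taken at most $m$ times on $\Gamma$. So the part where $|dx|\ge|dy|$ on the tangent line has area at most $2m\cdot4\pi$. On the remaining part, the Jacobian of $y\circ\Sigma$ is at least $1/4$ by \eqref{eq:Sigma}. Also $|y\circ\Sigma|\le3$, and almost every value of $y$ is taken at most $m$ times on $\Gamma'$. So this part has area at most $4m\cdot9\pi$. This proves \eqref{eq:area}.

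\smallskip
\noindent{\bf The surgery.} Let $\Omega_1,\dots,\Omega_l$ be the components of $\Omega$ that contain common zeros, and let $k_i'$ be the number of these zeros in $\Omega_i$. By the statement in italics, the left side of \eqref{eq:excess} is at most $E=\sum(k_i'-1)$. Choose a smooth closed disc $Y_i\subset\Omega_i$ whose interior contains all the common zeros in $\Omega_i$. The tubes over the $Y_i$ are compact, contractible and pairwise disjoint.

Perturb the coefficients of $P$ and $Q$ slightly, so that $\Gamma$ and $\Gamma'$ become smooth transversal curves in $\PP^1\times\PP^1$ of bidegrees $(n,m)$ and $(m,n)$. They are connected, each has genus $(n-1)(m-1)$, and they meet in $n^2+m^2$ points. In the tube over $Y_i$ they are the graphs of two functions $\sigma_0,\sigma_1$, with $\sigma_0\ne\sigma_1$ at every point of $\partial Y_i$. Exactly $k_i'$ intersection points lie in this tube.

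Give $\Gamma$ its complex orientation and $\Gamma'$ the opposite one. For each $i$, remove the two graphs over $Y_i$, and glue in the annulus
$$\{(w,(1-\tau)\sigma_0(w)+\tau\sigma_1(w)):\ w\in\partial Y_i,\ 0\le\tau\le1\}.$$
This annulus is embedded and meets the curves only along its boundary. The two removed discs project to $Y_i$ with opposite orientations, so the orientation extends over the annulus. The homology class does not change, because the tube is contractible. At each remaining intersection point, replace the two transversal discs by an oriented annulus in the usual way \cite[\S2.1]{GS}. This does not change the homology class either.

After rounding corners we have a smoothly embedded connected oriented surface. It arises from $\Gamma\sqcup\Gamma'$ by $n^2+m^2-E$ operations, each of which lowers the Euler characteristic by $2$. So its genus is
$$2(n-1)(m-1)+n^2+m^2-E-1 .$$
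Its class has bidegree $(n-m,m-n)$. Complex conjugation in one factor of $\PP^1\times\PP^1$ is a diffeomorphism that carries this class to $\pm(n-m,n-m)$. Hence the genus is at least $(n-m-1)^2$. This says exactly that $E\le4m(n-1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $C$ and $c$ denote positive constants that depend only on $r$. By increasing $m$ and $n$ by a bounded factor, we may assume that they exceed any given constant depending on $r$. We use Lemmas \ref{lem:doubling} and \ref{lem:model} and Remark \ref{rem:product} from the appendix.

\smallskip
\noindent{\bf Step 1: We may assume that $g$ is a polynomial.} Choose $s\in[3/4,1)$ and $r'$ with $r/s^4<r'<r_0$. Put
$$G(z)=\frac{g(s^2z)-g(0)}{\sup_{D_s}|g-g(0)|}.$$
Then $G$ and $G'$ are bounded by $C$ in $\DD$, and $\sup_{D_{1/2}}|G'|\ge e^{-Cm}$ by Lemma \ref{lem:doubling}. Apply Lemma \ref{lem:model} to $G$, with $H=z\,G'(z)^2$, with $t=s$, and with $m$ in place of $n$. We get a map $\phi$ on $D_s$ such that $G\circ\phi$ is a polynomial of degree at most $Cm$ and $|\phi(z)-z|\le Ce^{-m}|z|$.

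For large $m$, the map $\psi(z)=s^2\phi(s^2z)$ is univalent on $\DD$, and $\psi(D_{r'})\supset\ol D_r$. It maps $\DD$ into $\DD$ and fixes $0$. So $f\circ\psi$ and $g\circ\psi$ satisfy \eqref{eq:dom}, and $f\circ\psi$ is $n$-valent. After changing notation, \emph{we may assume that $g$ is a nonconstant polynomial of degree at most $m\le n$.}

\smallskip
\noindent{\bf Step 2: Normalization.} Let $z_1,\dots,z_N$ be any distinct zeros of $F$ in $|z|\le r$, where $N\ge1$. We must show that $N\le Cnm$. Assume that $\sup_\DD|g|=1\le|f(0)|$. Choose a new $s\in[3/4,1)$ with $r/s^2<r_0$, and put
$$\kappa_0=\sup_{D_s}|g-g(0)|,\qquad\mu=\sup_{D_s}|f-f(0)| .$$
By the maximum principle there is a polygonal arc $K$ from $0$ to the circle $|z|=s^2$ on which $|f|\ge1$. For $|\lambda|=1$ the function $1-\re(\lambda g)$ is positive and harmonic. So the Borel--Carath\'eodory and Harnack inequalities give $1-|g|\ge c\kappa_0$ on $D_s$. Hence
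$$|f(x)+\ol{g(z)}|\ge c\kappa_0\qquad(x\in K,\ z\in D_s).$$
Taking $x=0$ and $z=z_1$, we find that $\mu\ge c\kappa_0$. Since $|f(z_1)+\ol{g(0)}|\le\kappa_0$, it follows that $|f+\ol{g(0)}|\le C\mu$ on $D_s$.

Now put $q(z)=(g(0)-g(s^2z))/\mu$ and $\kappa=\kappa_0/\mu$. Replace $f(z)$ by $(f(s^2z)+\ol{g(0)})/\mu$, and divide $K$, $r$ and the $z_j$ by $s^2$. Then the $z_j$ are zeros of $f-\ol q$. By Cauchy's estimates and Lemma \ref{lem:doubling}, we have the following.
\begin{itemize}
\item[(i)] On $\DD$ we have $|f|,|f'|,|f''|\le C$, $\ |q|\le\kappa\le C$, and $|q'|,|q''|\le C\kappa$.
\item[(ii)] Each of $f$, $f'$, $q'/\kappa$ has modulus at least $e^{-Cn}$ somewhere in $D_{1/2}$.
\item[(iii)] The arc $K$ joins $0$ to $\partial\DD$, and $|f(x)-q^*(y)|\ge c\kappa$ for $x\in K$, $y\in\DD$.
\end{itemize}
Add to $f$ a sufficiently small generic multiple of $\prod(z-z_j)$. This preserves (i)--(iii), with other constants, and makes $|f'(z_j)|\ne|q'(z_j)|$ for all $j$. The zeros $z_j$ are now nondegenerate, so they survive further small perturbations. Only (i)--(iii) and $1\le\deg q\le m\le n$ will be used from here on.

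\smallskip
\noindent{\bf Step 3: The polynomial model.} Fix $t\in[9/10,1)$ with $r<t^5r_0$, and let $\eps=e^{-n}$. Apply Lemma \ref{lem:model} to $f$ with $H=(ff'q'/\kappa)^3$. We get a polynomial $p$ of degree $L$, where $2n\le L\le Cn$, and a map $\phi$ on $D_t$ with $f\circ\phi=p$. Define
$$P(x,y)=p(x)-q^*(y),\qquad Q(x,y)=p^*(y)-q(x),\qquad b=(p'q')^2 .$$

On $D_{t^2}$ the function $(f-p)/H$ and its derivative are $O(\eps)$. So on that disc $|f-p|\le C\eps|f|$ and $|f'-p'|\le C\eps|f'|$, and $p',p''$ are bounded by $C$. At points of $D_{t^2}$ where $|p|\le3\kappa$, we thus have $|H|\le C|p'q'|^3$. By Lemma \ref{lem:model},
\begin{equation}\label{eq:close}
|f(z)-p(z)|+|\phi(z)-z|\le C\eps\,|b(z)|\qquad\text{if }z\in D_{t^2},\ |p(z)|\le2\kappa .
\end{equation}
This applies at the $z_j$, since $|p(z_j)|\le\frac32|f(z_j)|\le\frac32\kappa$. Next, (iii) gives $|f(x)|\le C|f(x)-q^*(y)|$ on $K\times\DD$, and therefore
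\begin{equation}\label{eq:margin}
|P|\ge c\kappa\qquad\text{on }(K\cap D_{t^2})\times\DD .
\end{equation}
Finally, if $|x|\ge\max(2,|y|)$ then $|p(x)|\ge|x|^{2n}$ and $|q^*(y)|\le\kappa|x|^n$. So
\begin{equation}\label{eq:confine}
|P|\ge1\qquad\text{if }|x|\ge\max(2,|y|).
\end{equation}

These estimates hold with room to spare. They persist if we add the same sufficiently small constant to $f$ and $p$. This leaves $\phi$ and $b$ unchanged and moves the $z_j$ slightly. Since $b$ has finitely many zeros, we can choose the constant so that
\begin{equation}\label{eq:generic}
B:=\big(|b(x)|^2+|b^*(y)|^2\big)^{1/2}>0\qquad\text{on }\Gamma=\{P=0\}.
\end{equation}
In particular $\Gamma$ is smooth.

The involution $\iota(x,y)=(\ol y,\ol x)$ satisfies $P\circ\iota=\ol Q$ and preserves $B$. The common zeros of $P$ and $Q$ that it fixes are the points $(z,\ol z)$ with $p(z)=\ol{q(z)}$. By \eqref{eq:confine} and symmetry, the set of common zeros is bounded, hence finite.

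\smallskip
\noindent{\bf Step 4: The clusters that carry the zeros.} Fix a smooth radial subharmonic function $\ell_0$ on $\CC$ which vanishes on $D_{t^3}$, satisfies $\ell_0(z)\ge\log^+(|z|/t^2)$, and has bounded gradient and Laplacian. Put $\ell(x,y)=\ell_0(x)+\ell_0(y)$. By Bernstein's inequality for the growth of a polynomial outside a disc, $p',p'',q',q''$ are bounded by $Ce^{L\ell_0}$ on $\CC$. So Theorem \ref{thm:clusters} applies, with $L$ in place of $n$ and with
$$\Lambda=C_1L,\qquad A=C_2L\,e^{L\ell}$$
for suitable constants $C_1,C_2\ge1$. Define
$$\beta=\frac{\eta^3B}{2A^4},\qquad W=\{|P|^2+|Q|^2<\beta^2\}.$$
Both $|b(x)|$ and $|b^*(y)|$ are at most $|dP|^2|dQ|^2\le\alpha^2A^2$. Hence $\beta\le\eta^3\alpha^2/A^2<1$. The set $W$ is $\iota$-invariant, and by \eqref{eq:confine},
$$W\subset V\cap\{|x|,|y|<2\}.$$

On the bidisc $\BB=D_{t^3}\times D_{t^3}$ we have $\beta=\delta B$, where $\delta$ is a constant comparable to $n^{-4}$. Since $n$ is large, both $\eps/\delta$ and $\sup_\BB\beta/\kappa$ are as small as we wish. By \eqref{eq:margin} and symmetry,
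\begin{equation}\label{eq:avoid}
x\notin K\ \text{ and }\ \ol y\notin K\qquad\text{for }(x,y)\in W\cap\BB .
\end{equation}

By Rouch\'e's theorem there are points $x_j$ with $\phi(x_j)=z_j$ and $|x_j-z_j|\le C\eps$. All the $x_j$ and $z_j$ have modulus less than $t^5r_0$. Since $p(x_j)=f(z_j)=\ol{q(z_j)}$, the $N$ distinct points
$$w_j=(x_j,\ol{z_j})$$
lie on $\Gamma$. By \eqref{eq:close} we have $|x_j-z_j|\le C\eps|b(x_j)|$. As $b'$ is bounded on $D_{t^2}$, this gives $|b(x_j)|\le2|b(z_j)|$. In particular $b(z_j)\ne0$, by \eqref{eq:generic}. On the segment from $w_j$ to $(z_j,\ol{z_j})$ we have
$$|P|,|Q|\le|p(z_j)-f(z_j)|+C|x_j-z_j|\le C\eps|b(z_j)|,\qquad\beta\ge\delta|b(z_j)| .$$
So this segment lies in $W$. Hence the component of $W$ containing $w_j$ contains a fixed point of $\iota$, and is therefore $\iota$-invariant.

Let $W'$ be the union of the components of $W$ that contain some $w_j$. Let $k$ be the number of common zeros of $P$ and $Q$ in $W'$, with multiplicity. If a component of $W'$ contains exactly one common zero, then that zero is fixed by $\iota$. By Theorem \ref{thm:LRZ} there are at most $5mL$ such components. The components with two or more common zeros contain at most $8mL$ of them in all, by \eqref{eq:excess} and the inclusion $W\subset V$. Thus
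\begin{equation}\label{eq:k}
k\le13\,mL .
\end{equation}

\smallskip
\noindent{\bf Step 5: A bound for the Fubini--Study area.} We now work on the Riemann surface $\Gamma$. The expressions $\Delta u$ and $|\nabla u|^2$ denote the usual conformally invariant measures. The set $U=\Gamma\cap W'$ is relatively compact in $\Gamma$, and $|Q|=\beta>0$ on its boundary.

A component of $W'$ on which $\ell\not\equiv0$ contains some $w_j$ and also leaves $\BB$. So its diameter exceeds $1/2\ge1/\Lambda$. The measure $\Delta\ell$ is at most $C$ times Euclidean area, so \eqref{eq:area} gives $\int_U\Delta\ell\le Cm$. Put
$$v=\tfrac12\log(|Q|^2+\beta^2),\qquad v_1=\max\big(\log|Q|,\ v-\tfrac12\log5\big).$$
We have $v+4L\ell=\frac12\log(e^{8L\ell}|Q|^2+\delta^2B^2)$, and this is subharmonic. Hence $v_1+4L\ell$ is subharmonic too. Moreover $v_1=\log|Q|$ where $|Q|\ge\beta/2$, and so near $\partial U$. By Green's formula and \eqref{eq:k},
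$$\int_U\Delta(v_1+4L\ell)=2\pi k+4L\int_U\Delta\ell\le CmL .$$
On the open set $U_1=U\cap\BB\cap\{|Q|<\beta/2\}$, the function $v_1+4L\ell$ differs from $v$ by a constant. Therefore
\begin{equation}\label{eq:FS}
\int_{U_1}\Delta v\le CmL .
\end{equation}

On $\Gamma\cap\BB$, the measure $\Delta v$ is a fixed multiple of the pullback of the Fubini--Study form under the holomorphic map $[Q:\delta b(x):\delta b^*(y)]$ into $\PP^2$. By pulling back a fixed smooth function on $\PP^2$, we get a function $\chi$ with values in $[0,1]$, equal to $1$ where $|Q|\le\beta/4$ and to $0$ where $|Q|\ge\beta/3$, such that
\begin{equation}\label{eq:chi}
|\nabla\chi|^2+|\Delta\chi|\le C\,\Delta v .
\end{equation}

\smallskip
\noindent{\bf Step 6: The weight.} The set $U$ may leave $\BB$, and outside $\BB$ the model tells us nothing about $f$. We use \eqref{eq:avoid} to build a subharmonic function on $U\cap\BB$ which vanishes near $\partial\BB$ and is positive at the $w_j$.

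Let $\omega$ be the solution of the Dirichlet problem in $D_{t^3}\setminus K$ whose boundary values are those of
$$\omega_0(z)=\frac{\log^+(|z|/t^4)}{\log(1/t)} .$$
Since $\omega_0$ is subharmonic, $0\le\omega_0\le\omega\le1$. By the Dirichlet principle,
$$\int|\nabla\omega|^2\le\int_{D_{t^3}}|\nabla\omega_0|^2\le C .$$
The function $\omega$ vanishes on $K\cap\ol D_{t^4}$, and this set meets every circle $|z|=\tau\le t^4$. By Beurling's projection theorem \cite[Ch.~III, \S9]{GM}, the extremal case is that of a radial slit opposite to $z$, which gives
$$\omega(z)\le\frac4\pi\arctan\sqrt{|z|/t^4}\qquad(z\in D_{t^4}\setminus K).$$
Now $\frac4\pi\arctan\sqrt{r_0}=\frac12$. So there is $c_1>0$, depending only on $t$, such that $\omega\le\frac12-c_1$ for $|z|\le t^5r_0$.

Fix a smooth convex function $\vartheta\ge0$ on $\RR$ with $\vartheta=0$ on $[1-c_1,\infty)$ and $\vartheta\ge1$ on $[0,1-2c_1]$. By \eqref{eq:avoid}, the function $\omega(x)+\omega(\ol y)$ is harmonic on $U\cap\BB$. Hence
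$$\Psi=\vartheta\big(\omega(x)+\omega(\ol y)\big)$$
is smooth and subharmonic there. We have $0\le\Psi\le C$ and $\Psi(w_j)\ge1$. Since $\omega\ge\omega_0$, the function $\Psi$ vanishes outside a smaller bidisc. The functions $x$ and $y$ are at most $m$-to-one and $L$-to-one on $\Gamma$, so
\begin{equation}\label{eq:Psi}
\int_{U\cap\BB}\big(\Delta\Psi+|\nabla\Psi|^2\big)\le C(m+L)\int|\nabla\omega|^2\le CL .
\end{equation}

\smallskip
\noindent{\bf Step 7: Jensen's formula.} On $\BB$ define
$$\widetilde Q(x,y)=f^*(y)-q(\phi(x)).$$
Recall that $P(x,y)=f(\phi(x))-q^*(y)$. So the system $P=\widetilde Q=0$ is exactly the complexification of $f=\ol q$, written in the variables $\phi(x)$ and $y$. It holds at $w_j$, with Jacobian $\phi'(x_j)(|f'(z_j)|^2-|q'(z_j)|^2)\ne0$. Thus each $w_j$ is an isolated zero of $\widetilde Q$ on $\Gamma$.

On $U\cap\BB$ we have $|p(x)|=|q^*(y)|\le\kappa$ and $|p^*(y)|\le|q(x)|+\beta\le2\kappa$. So \eqref{eq:close} applies at both $x$ and $\ol y$, and gives
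\begin{equation}\label{eq:QQ}
|\widetilde Q-Q|\le C\eps B\le\beta/8\qquad\text{on }U\cap\BB .
\end{equation}
In particular $w_j\in U_1$ and $\chi(w_j)=1$.

Let $U_0$ be the union of the components of $U_1$ that contain some $w_j$. The function $\widetilde Q$ does not vanish identically on any of them, and the restriction of $\chi\Psi$ to $U_0$ has compact support. Put $u=\log|\widetilde Q|-v$. By \eqref{eq:QQ} we have $u\le C$ on $U_0$, and $|u|\le C$ on the support of $\nabla\chi$. Green's formula gives
\begin{align*}
2\pi N&\le\int_{U_0}\chi\Psi\,\Delta\log|\widetilde Q|\\
&=\int_{U_0}\chi\Psi\,\Delta v+\int_{U_0}u\,\chi\,\Delta\Psi+\int_{U_0}u\,\big(2\nabla\chi\cdot\nabla\Psi+\Psi\Delta\chi\big).
\end{align*}
Since $\Delta\Psi\ge0$, the middle integral needs only the upper bound for $u$. Using \eqref{eq:chi}, and then \eqref{eq:FS} and \eqref{eq:Psi}, we obtain
$$N\le C\int_{U_0}\big(\Delta v+\Delta\Psi+|\nabla\Psi|^2\big)\le CmL\le Cnm .$$
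This proves Theorem \ref{thm:main}. \qed

\section{Sharpness of the results}\label{sec:examples}

\noindent{\bf Claim 1:} Theorem \ref{thm:main} is false for every $r>r_0$.

The function $k(z)=4z/(1-z)^2$ maps $\DD$ conformally onto $\CC\setminus(-\infty,-1]$, and $k(-r_0)=-1/2$. Choose $\lambda<1$ with $r_0/\lambda<\min(r,1)$, and put $\psi(z)=i(2k(\lambda z)+1)$. Then $\psi(0)=i$ and $\psi(-r_0/\lambda)=0$, and the closed Jordan domain $\psi(\ol\DD)$ does not contain $-i$. By Runge's theorem there is a polynomial $G$ with $|G|\le1$ on $\psi(\ol\DD)$ and $|G(-i)|>1$.

The functions $f=G^*\circ\psi$ and $g=-G\circ\psi$ are both $(\deg G)$-valent, and they satisfy \eqref{eq:dom}. But $f+\ol g$ vanishes wherever $\psi$ is real, and so along an arc through $-r_0/\lambda$.

\medskip
\noindent{\bf Claim 2:} For all $n>m\ge1$ and $0<r<r_0$, there is a field as in Theorem \ref{thm:main} with at least $nm$ zeros in $|z|\le r$.

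By a rescaling as in Remark \ref{rem:poly}, it is enough to find a harmonic polynomial of degrees $n$ and $m$ with $nm$ zeros. Choose $\gamma$ so that $\cos(\gamma+\pi l/m)\ne0$ for all integers $l$, and let
$$S(z)=e^{i\gamma}\sum_{l=0}^na^{-l^2}z^l$$
with $a$ large. On each of the $m$ lines $z=e^{i\pi j/m}\tau$, $\tau\in\RR$, the function $\re S$ is a real polynomial in $\tau$. Its $l$-th term dominates the sum of the others for $|\tau|=a^{2l}$. So it has exactly one root in each annulus $a^{2l-2}<|\tau|<a^{2l}$, $1\le l\le n$, and this root is real and simple.

Thus the map $(\re S,\im z^m)$ has $nm$ nondegenerate zeros. For small $\eps>0$ they persist as zeros of $(\re S,\ 2\im z^m+\eps\im S)$, and these are zeros of $z^m+\eps S(z)-\ol z^m$.

\medskip
\noindent{\bf Claim 3:} The product in \eqref{eq:entire} cannot be replaced by a quantity of smaller order.

Take $f(z)=e^{-z^2}+e^z$ and $g(z)=-e^z$. Then \eqref{eq:entire} gives $N_F(R)=O(R^3)$. Writing $z=x+iy$, we have
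$$\re F=e^{y^2-x^2}\cos2xy,\qquad\im F=2e^x\sin y-e^{y^2-x^2}\sin2xy .$$
The real part vanishes on the hyperbolas $2xy=(j+\frac12)\pi$. In the sector $0<y<x$, the imaginary part has the sign of $\sin y$ whenever $|\sin y|=1$. So $F$ has a zero on every arc of such a hyperbola which lies in the sector and joins $y=(l-\frac12)\pi$ to $y=(l+\frac12)\pi$. There are at least $cR^3$ such arcs in $D_R$.

\section{Appendix}\label{sec:appendix}

Here we prove the two lemmas used in Section \ref{sec:proof}. The first is classical.

\begin{lemma}\label{lem:doubling}
If $f$ is $n$-valent in $\DD$ and $t<1$, then
$$\sup_{D_t}|f-f(0)|\le4^{2n/(1-t)}\sup_{D_{1/4}}|f-f(0)| .$$
\end{lemma}

\begin{proof}
Assume that $f(0)=0$ and $\sup_{D_{1/4}}|f|=1$. For $|w|=1$, the function $f-w$ has at most $n$ zeros, and none in $D_{1/4}$. By Jensen's formula, the mean of $\log|f-w|$ over any circle $|z|=\tau<1$ is at most $n\log4$. Averaging over $w$ gives the same bound for the mean of $\log^+|f|$. Now estimate this subharmonic function by its Poisson integral, and let $\tau\to1$.
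\end{proof}

A function holomorphic on a closed disc becomes a polynomial after a conformal change of variable; see Richards \cite{R} and the work of Lowther and Speyer cited there. We need a version that controls the degree and the error. The last step of the proof is the standard device behind Tougeron's implicit function theorem.

\begin{lemma}\label{lem:model}
Let $3/4\le t<1$ and $a\ge1$. There are constants $C$ and $n_0$, depending only on $t$ and $a$, such that the following holds for $n\ge n_0$. Let $f$ and $H$ be holomorphic in $\DD$, with
$$|f|\le a,\qquad|H|\le a,\qquad|H|\le a|f'|^2,\qquad\max_{|z|\le3/4}|H|\ge e^{-an}.$$
Then there is a polynomial $p$ of degree at most $Cn$ such that
$$|f-p|\le e^{-n}|H|\ \text{ on }D_t,\qquad|p(z)|\ge|z|^{2n}\ \text{ for }|z|\ge2 .$$
Moreover $f\circ\phi=p$ for a holomorphic map $\phi:D_t\to\DD$ with
$$|\phi(z)-z|\le2\left|\frac{f-p}{f'}(z)\right|\le Ce^{-n}.$$
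\end{lemma}

\begin{remark}\label{rem:product}
Suppose that $H$ is a product of a bounded number of factors $H_j$, with $|H_j|\le a$ in $\DD$ and $\sup_{D_{1/2}}|H_j|\ge e^{-an}$. Then the lower bound required of $H$ holds with a larger $a$. Indeed, $\log(a/|H_j|)$ is nonnegative and superharmonic, so its mean over $|z|=3/4$ is at most $5$ times its value at any point of $D_{1/2}$. Now sum over $j$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:model}]
Fix $t<t_1<t_2<1$. By Jensen's formula, $H$ has $d\le Cn$ zeros in $|z|\le t_1$. Let $\Pi$ be the monic polynomial with these zeros. Then $|\Pi|\le2^d$ on $\DD$, and $|\Pi|\ge(t_2-t_1)^d$ on $|z|=t_2$. So $H/\Pi$ is bounded by $e^{Cn}$ in $D_{t_2}$. It has no zeros in $D_{t_1}$, and its modulus is at least $e^{-Cn}$ at some point of $\ol D_{3/4}$. By Harnack's inequality, $|\Pi|\le e^{Cn}|H|$ on $D_t$.

Let $p_0$ be the polynomial of degree less than $k+d$ that interpolates $f$ at the zeros of $z^k\Pi$. Hermite's formula reads
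$$f(z)-p_0(z)=\frac{z^k\Pi(z)}{2\pi i}\int_{|\zeta|=t_2}\frac{f(\zeta)\,d\zeta}{\zeta^k\Pi(\zeta)(\zeta-z)} .$$
It gives $|f-p_0|\le e^{Cn}(t/t_2)^k|H|$ on $D_t$. Take for $k$ a multiple of $n$ so large that this is at most $\frac12e^{-n}|H|$. Then $|p_0|\le2a$ on $D_t$, and hence $|p_0(z)|\le|z|^{Cn}$ for $|z|\ge2$.

Put $p=p_0+z^l\Pi$. The added term is at most $t^le^{Cn}|H|$ in modulus on $D_t$, and at least $|z|^l$ for $|z|\ge2$. So $p$ has the required properties if $l$ is a sufficiently large multiple of $n$.

The function $h=(p-f)/f'^2$ is holomorphic in $D_t$, and $|h|\le ae^{-n}$. Write
$$f(z+\zeta)=f(z)+f'(z)\zeta+\zeta^2R(z,\zeta),$$
where $R$ is holomorphic and bounded by $C$ for $z\in D_t$ and $|\zeta|\le(1-t)/2$. We look for $\phi$ in the form $\phi(z)=z+f'(z)\tau(z)$. Then $f\circ\phi=p$ holds provided that
$$\tau+\tau^2R(z,f'(z)\tau)=h(z).$$
For $n\ge n_0$, Rouch\'e's theorem shows that this equation has exactly one solution in a fixed small disc $|\tau|<c$. The solution is holomorphic in $z$ and satisfies $|\tau|\le2|h|$.
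\end{proof}

\end{document}
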